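\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,top=2.5cm,right=2.5cm,bottom=2cm]{geometry}
\usepackage{cite}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
\large{\bf Barrow HDE in a non-flat FRW universe: exact phantom crossing,\\ sharp bounds and statefinder trajectories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a Friedmann-Robertson-Walker universe of arbitrary curvature containing dust and Barrow holographic dark energy (BHDE), and determine its evolution analytically. With the Hubble radius as IR cutoff, a single conserved number decides the outcome. Every closed universe that ever accelerates crosses the phantom line, exactly once, at $1+z=2\Omega_{k0}/(3\Omega_{m0})$, whatever the Barrow exponent $\Delta$. Apart from a borderline case, the other closed universes end in a sudden singularity. The equation of state (EoS) obeys the optimal bound $\omega_D>-1-\sqrt{(2-\Delta)/3}$. Accelerating closed universes leave the quintessence region of the statefinder plane and reach the $\Lambda$CDM point through the Chaplygin region. These results correct earlier conclusions drawn from plots. With the event horizon as cutoff, we strengthen the best analytic bound on $\omega_D$ known to us and prove a nearly matching converse, for any curvature. For a flat universe with $\Omega_m=0.3$, the range of $\omega_D$ in which the consistency of this cutoff must be decided numerically shrinks from a width of $0.05$--$0.11$ to less than $0.003$. Finally, for the Hubble, apparent and event horizons alike, BHDE is freezing whenever $-1\le q\le0$.
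\end{abstract}

\section{Introduction}

Observations of type Ia supernovae show that the expansion of the universe is speeding up \cite{SN}. Within general relativity this calls for a component with negative pressure, known as dark energy (DE). The simplest candidate is a cosmological constant. Recent baryon acoustic oscillation data, combined with other probes, favour an EoS parameter that increases with time \cite{DESI}. It is therefore useful to know exactly which histories a given DE model can produce.

Holographic dark energy (HDE) ties the DE density to an infrared (IR) length $L$ through the entropy of a horizon of that size \cite{CKN}. With the area law, the Hubble radius gives the wrong EoS \cite{Hsu}, which led Li to use the future event horizon \cite{Li}. Huang and Li added spatial curvature \cite{HL}, and Sadjadi examined phantom crossing in closed interacting models \cite{Sadjadi}. The curvature term decays more slowly than dust. Hence a curvature that is negligible today can still control the final approach to de Sitter space.

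Two diagnostics are commonly used to tell DE models apart. One is the statefinder pair $(r,s)$ of Sahni et al.\ \cite{Sahni}, applied to non-flat HDE in \cite{Setare}. The other is the $\omega_D-\omega_D'$ plane of Caldwell and Linder \cite{CL}, which separates freezing from thawing models.

Barrow \cite{Barrow} proposed that a horizon of area $B$, roughened by quantum gravity, has the entropy
\begin{equation}
S_B=(B/B_0)^{1+\Delta/2},\qquad 0\le\Delta\le1,
\end{equation}
where $B_0$ is the Planck area. The rule $\rho_D\propto S/L^4$ then gives BHDE \cite{Saridakis},
\begin{equation}\label{rho}
\rho_D=CL^{\Delta-2},
\end{equation}
which has the same form as Tsallis HDE \cite{Tavayef}. By the \emph{Barrow case} we mean Eq.~(\ref{rho}) with constant $0<\Delta\le1$. Two of our results hold for any smooth entropy whose local exponent satisfies
\begin{equation}\label{run}
0<\Delta_-\le\Delta(L):=2+\frac{d\ln\rho_D}{d\ln L}\le\Delta_+<2 .
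\end{equation}

Dixit, Bharadwaj and Pradhan \cite{DBP} studied non-flat BHDE with $L=H^{-1}$. From plots for three exponents and three curvatures they concluded that $\omega_D$ does not cross $-1$, that the model is freezing, and that the statefinder trajectory stays in the quintessence region on its way to $\Lambda$CDM. Similar plots for the apparent horizon appear in \cite{Dubey}. In a flat universe both cutoffs give the Dvali--Turner model \cite{DT}, which is known not to cross the phantom line \cite{HK}.

More is known for the event horizon. Adhikary et al.\ \cite{Adhikary} integrated the non-flat model numerically, and Astashenok and Tepliakov \cite{AT} studied the critical points of the Tsallis version. Yerokhin \cite{Yerokhin} allowed the exponent to run, and showed that a flat universe crosses the phantom line at most once. He also noted that some solutions of the local equations do not have the event horizon as their cutoff. Suresh Kumar et al.\ \cite{Kumar} characterized the consistent solutions for any curvature and deduced the necessary condition
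\begin{equation}\label{old}
\omega_D<-\tfrac13\left(1+2\sqrt{1-\Omega_m}\right).
\end{equation}
Their characterization involves the future. A state with $\omega_D>-1$ that is not excluded at once has to be integrated forward.

This work has two aims. The first is to solve the model of \cite{DBP} for all exponents and curvatures. Its three conclusions turn out to hold for open and flat universes and to fail for every accelerating closed one. The second is to improve (\ref{old}) to a pair of explicit conditions, one necessary and one sufficient, that almost coincide. Section 2 contains the field equations and the bounds on the EoS. The statefinder is treated in Sect.~3 and the $\omega_D-\omega_D'$ plane in Sect.~4. Section 5 collects the conclusions.

\section{Basic field Equations}

We use the FRW metric
\begin{equation}
ds^2=dt^2-a^2(t)\left(\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right),
\end{equation}
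with $k=-1,0,1$, and absorb the factor $1/(3M_p^2)$ into densities and pressures. Dust and DE are separately conserved. Thus $\rho_m=m/a^3$ with $m>0$, and
\begin{equation}\label{F}
H^2+\frac{k}{a^2}=\frac{m}{a^3}+\rho_D .
\end{equation}
Put $\Omega_m=\rho_m/H^2$, $\Omega_D=\rho_D/H^2$ and $\Omega_k=k/(aH)^2$. Then $\Omega_m+\Omega_D=1+\Omega_k$, and $\Omega_k>0$ for a closed universe. We consider expanding solutions with continuous $\dot H$. A prime denotes $d/d\ln a$, and
\begin{equation}
\epsilon=1+\omega_D,\qquad n=1-\frac{\Delta}{2},\qquad b=\frac{2-\Delta}{3},\qquad u=n\Omega_D .
\end{equation}
For any cutoff, the conservation law $\rho_D'=-3\epsilon\rho_D$ and Eq.~(\ref{F}) give
\begin{equation}\label{gen}
\epsilon=b\,\frac{L'}{L},\qquad
q=-1-\frac{\dot H}{H^2}=\frac{\Omega_m+(1+3\omega_D)\Omega_D}{2},\qquad
\Omega_k'=2q\,\Omega_k ,
\end{equation}
where $q$ is the deceleration parameter.

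\paragraph{Hubble cutoff.}
Let $L=H^{-1}$ and $X=H^2$. Equation (\ref{F}) separates:
\begin{equation}\label{GU}
G(X):=X-\rho_D(X)=U(a):=\frac{m}{a^3}-\frac{k}{a^2},\qquad \frac{dG}{dX}=1-u .
\end{equation}
Reading the dynamics from a single function of $H$ is a method used in flat $f(T)$ cosmology \cite{Hohmann}. The new feature here is that $U$ need not be monotonic. Differentiating (\ref{GU}) and using $L'/L=1+q$, we obtain
\begin{equation}\label{eos}
\epsilon=b(1+q)=-\frac{b\,U'}{2X(1-u)},\qquad
q=\frac{\Omega_m-\Delta\Omega_D}{2(1-u)},\qquad
\omega_D=\frac{b\,\Omega_k-\Delta}{2(1-u)} .
\end{equation}

By (\ref{run}), $\rho_D/X$ decreases strictly from $\infty$ to $0$ as $X$ grows. So $G$ has one positive zero $X_*$, and is negative below it. Moreover $dG/dX>0$ for $X\ge X_*$, while $dG/dX\to-\infty$ as $X\to0$. Let $X_c<X_*$ be the largest zero of $dG/dX$, and put $\gamma=-G(X_c)>0$. Then $G$ maps $(X_c,\infty)$ onto $(-\gamma,\infty)$ with a smooth increasing inverse.

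We follow the solution that starts at $a=0$. There $U\to\infty$, so $X=G^{-1}(U(a))$ for as long as $U>-\gamma$. At early times $\Omega_m\to1$ and $\Omega_D,\Omega_k\to0$. Every state with $\Omega_D\le1$ lies on such a solution. Define the constant
\begin{equation}
\eta=\frac{4k^3}{27m^2\gamma}.
\end{equation}
In the Barrow case $X_c=H^2u^{2/\Delta}$ and $\gamma=(1-n)X_c/n$, so $\eta$ can be evaluated at any epoch from
\begin{equation}\label{eta}
\eta=\frac{4(2-\Delta)}{27\Delta}\,\frac{\Omega_k^3}{\Omega_m^2}\left[\Big(1-\frac\Delta2\Big)\Omega_D\right]^{-2/\Delta}.
\end{equation}

\begin{result}\label{R1}
Take the Hubble cutoff and any entropy obeying (\ref{run}).
\begin{itemize}
\item[(i)] If $k\le0$, the universe tends to de Sitter space, and $\omega_D>-1$ at all times.
\item[(ii)] If $0<\eta<1$, the universe tends to de Sitter space, and $\omega_D$ crosses $-1$ exactly once, from above. The crossing redshift does not depend on the entropy:
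\begin{equation}\label{zc}
1+z_\times=\frac{2\Omega_{k0}}{3\Omega_{m0}} .
\end{equation}
\item[(iii)] If $\eta>1$, the evolution ends at a finite time. There $a$, $H$ and $\rho_D$ have finite positive limits, while $\dot H\to-\infty$ and $p_D\to+\infty$.
\end{itemize}
\end{result}

\begin{proof}
For $k\le0$, $U$ decreases to $0$. Hence $X$ decreases to $X_*$, and (\ref{eos}) gives $\epsilon>0$ and $\epsilon\to0$.

For $k=1$, the derivative $U'=(2a-3m)/a^3$ has one simple zero, at $a_\times=3m/2$. There $U$ takes its minimum $-4/(27m^2)=-\eta\gamma$. If $\eta<1$, the solution exists for all $a$ with $u<1$, and $X\to X_*$, $\epsilon\to0$. By (\ref{eos}), $\epsilon$ has the sign of $a_\times-a$. Since $\Omega_{k0}/\Omega_{m0}=a_0/m$, this proves (\ref{zc}).

If $\eta>1$, then $U$ reaches $-\gamma$ at some $a_s<a_\times$, where $U'<0$. As $a\to a_s$ we have $X\to X_c$ and $1-u\to0^+$, so $\epsilon$ and $q$ tend to $+\infty$. The remaining time is finite because $H>\sqrt{X_c}$.
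\end{proof}

The ending in (iii) is a sudden singularity in the sense of \cite{sudden}. As in some braneworld models \cite{SS}, it occurs where two branches of the Friedmann equation meet.

We now turn to the Barrow case, beginning with the borderline value $\eta=1$. Then $X$ reaches $X_c$ exactly at $a_\times$. Both sides of (\ref{GU}) have non-degenerate minima there, with $d^2G/dX^2=(1-n)/X_c$ and $U''=6\gamma$. Near this point the solution set of (\ref{GU}) therefore consists of two smooth curves. They cross with
\begin{equation}\label{node}
X'/X=\mp\sqrt{6/n},\qquad\text{that is,}\qquad \epsilon=\pm\sqrt b .
\end{equation}
Continuity of $\dot H$ forces the universe onto the branch $X<X_c$, where $u>1$. On that branch $X\to0$ with $CX^n\simeq a^{-2}$, so $a\propto t^n$ at late times.

For constant $\Delta$ the curvature can be eliminated. From $\Omega_D\propto H^{-\Delta}$ we get $u'=\Delta(1+q)u$. We differentiate $2(1-u)\omega_D=b\Omega_k-\Delta$ using (\ref{gen}), and then remove $\Omega_k$ with the same relation. This gives
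\[
(1-u)\,\omega_D'=\Delta\,[\omega_D(1+q)+q]+(1-u)\,\omega_D\,[2q-\Delta(1+q)] .
\]
With $1+q=\epsilon/b$, the two brackets equal $\epsilon^2/b-1$ and $3\epsilon-2$. All three geometries thus obey the same planar system,
\begin{equation}\label{plane}
\epsilon'=(1-\epsilon)(2-3\epsilon)-\frac{\Delta}{1-u}\Big(1-\frac{\epsilon^2}{b}\Big),\qquad
u'=\frac{\Delta}{b}\,\epsilon u .
\end{equation}
Two consequences will be used repeatedly:
\begin{align}
q=0\ \ (\epsilon=b)\quad&\Longrightarrow\quad \epsilon'=-\frac{\Delta(1-b)u}{1-u},\label{q0}\\
\epsilon'=0\quad&\Longrightarrow\quad \epsilon''=-\frac{\Delta^2u}{b^2(1-u)^2}\,\epsilon\,(b-\epsilon^2).\label{crit}
\end{align}

\begin{result}\label{R2}
Take the Hubble cutoff in the Barrow case. If $\eta\ge1$, then $q>0$ at all times. If $\eta<1$, the universe passes from deceleration to acceleration exactly once, when $\Omega_m=\Delta\Omega_D$, and at all times
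\begin{equation}\label{sharp}
-\sqrt{\frac{2-\Delta}{3}}<1+\omega_D<\max\left\{1-\frac\Delta2,\ \sqrt{\frac{2-\Delta}{3}}\right\}.
\end{equation}
For each $\Delta$, neither constant can be improved.
\end{result}

\begin{proof}
Initially $\epsilon\to n>b$. By (\ref{q0}), $\epsilon$ can pass the level $b$ only downward while $u<1$, and only upward while $u>1$. If $\eta<1$, then $\epsilon\to0$, so there is exactly one passage. If $\eta>1$, then $\epsilon\to\infty$, so there is none. If $\eta=1$, then $\epsilon=\sqrt b>b$ at the moment when $u=1$, so there is none before or after.

Let $\eta<1$. At $\epsilon=-\sqrt b$, Eq.~(\ref{plane}) gives $\epsilon'=(1+\sqrt b)(2+3\sqrt b)>0$. This level therefore cannot be reached from above.

Next suppose that $\epsilon\ge\max\{n,\sqrt b\}$ at some time. Since $\epsilon$ has the limits $n$ and $0$, it then attains a maximum not smaller than $\sqrt b$. By (\ref{crit}), a critical point above $\sqrt b$ is a strict minimum, so the maximum equals $\sqrt b$. Then $\epsilon'=0$ requires $\sqrt b=2/3$. But in that case the line $\epsilon=2/3$ is invariant under (\ref{plane}), which contradicts $\epsilon\to0$.

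The value $n$ is approached as $a\to0$. To approach $\pm\sqrt b$, fix $C$ and vary $m$ so that $\eta\uparrow1$. Away from $a_\times$, the functions $X$ and $X'$ converge to those of the curve $G^{-1}(U)$ with $\eta=1$. By (\ref{node}), $\epsilon$ has the one-sided limits $\pm\sqrt b$ on that curve at $a_\times$.
\end{proof}

Results \ref{R1} and \ref{R2} show that \emph{every closed universe that ever accelerates crosses the phantom line}. For small $\eta$ the excursion below $-1$ is only of order $\eta$, because $0<U'\le\frac89\eta\gamma$ for $a>a_\times$.

Table~1 evaluates (\ref{eos}) and (\ref{eta}) for the closed universe of \cite{DBP}. None of the three exponents used there gives acceleration today, and the smallest leads to a sudden singularity. The analysis in \cite{DBP} differs from ours in two places. Its expansion law, Eq.~(13) there, is of Ricci type and does not solve (\ref{GU}). Also, the curvature term in the numerator of its Eq.~(9) has the opposite sign to that in (\ref{eos}).

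\begin{table}[ht]
\centering
\caption{Hubble cutoff with $\Omega_{m0}=0.27$, $\Omega_{k0}=0.01$ and $\Omega_{D0}=0.74$.}
\begin{tabular}{ccccl}
\hline\hline
$\Delta$ & $q_0$ & $\omega_{D0}$ & $\eta$ & future\\
\hline
$0.05$ & $0.42$ & $-0.08$ & $37$ & sudden singularity\\
$0.15$ & $0.25$ & $-0.23$ & $3.9\times10^{-3}$ & crossing at $1+z=2/81$\\
$0.25$ & $0.12$ & $-0.35$ & $4.6\times10^{-4}$ & crossing at $1+z=2/81$\\
$1$ & $-0.37$ & $-0.79$ & $1.5\times10^{-5}$ & crossing at $1+z=2/81$\\
\hline
\end{tabular}
\end{table}

\paragraph{Apparent horizon.}
If $L^{-2}=X=H^2+k/a^2$, Eq.~(\ref{F}) becomes $G(X)=m/a^3$. Throughout the expansion, $\rho_D(a)$ and $\omega_D(a)$ are then exactly those of the flat Hubble model, and there is no crossing. In a closed universe the two cutoffs thus behave differently, however small the curvature.

\paragraph{Event horizon.}
Following \cite{HL}, let $L=a\,\sigma(y)$ with $\dot y=-1/a$, where $\sigma=\sinh y,\ y,\ \sin y$ for $k=-1,0,1$. As in \cite{Kumar}, we take $y<\pi/2$ when $k=1$, so that $\sigma_y=d\sigma/dy>0$. A solution is called \emph{admissible} if $y\to0$ at the end of the expansion. Only then is $L$ the event horizon. Define
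\begin{equation}
\xi=\frac{\sigma_y}{HL}>0,\qquad g=L^2\rho_D,\qquad M=L^2\rho_m .
\end{equation}
Then $L'/L=1-\xi$. Using $\sigma_y^2=1-k\sigma^2$ in (\ref{F}), we have
\begin{equation}\label{ev}
\omega_D=-1+b\,(1-\xi),\qquad (HL)^2-\sigma_y^2=g+M-1 .
\end{equation}
The expansion cannot come to a halt, because
\[
\frac{d}{dt}\,\dot a^2=H\Big(\Delta a^2\rho_D-\frac ma\Big)+(2-\Delta)\,a^2\rho_D\,\frac{\sigma_y}{L}
\]
is positive near $H=0$.

We use the criterion of \cite{Kumar}: under (\ref{run}), \emph{a solution is admissible if and only if $g<1$ at all times}. We recall the argument. If $g\ge1$ at some time, then $L$ and $g$ increase from then on, and $\xi^2\le\sigma_y^2/(\sigma_y^2+g-1)$. So $g$ grows and $\xi$ decays exponentially in $\ln a$. Then $(\ln\sigma)'=-\xi$ is integrable, and $y$ does not tend to zero. If instead $g<1$ always, $L$ is bounded. Then either $a\to\infty$ and $\sigma=L/a\to0$, or $a$ is bounded and $\dot y=-1/a$ drives $y$ to zero.

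The next result turns this condition on the whole future into conditions on a single epoch.

\begin{result}\label{R3}
Take the event horizon cutoff, any curvature, and any entropy obeying (\ref{run}). At an epoch with $\Omega_m<1$, put
\[
\Omega_-=\min\{1,\Omega_D\},\qquad \Omega_+=\max\Big\{1,\frac{\Omega_D}{1-\Omega_m}\Big\}.
\]
If the solution is admissible, then at this epoch
\begin{equation}\label{nec}
\omega_D<-1+\frac{2-\Delta}{3}\left(1-\sqrt{1-\frac{6\,\Omega_m}{6+\Delta_-\Omega_-}}\right).
\end{equation}
Conversely, the solution is admissible, and eventually phantom, if at this epoch
\begin{equation}\label{suf}
\omega_D\le-1+\frac{2-\Delta}{3}\left(1-\sqrt{1-\frac{6\,\Omega_m}{6+\Delta_+\Omega_+}}\right).
\end{equation}
\end{result}

\begin{proof}
We hold $\Omega_\pm$ at their values at the given epoch, and first bound the later evolution. Since $1+3\omega_D=-\Delta-(2-\Delta)\xi<0$, the quantity $a^2\rho_D$ increases. Also
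\[
\Omega_D'/\Omega_D=\Omega_m-(1+3\omega_D)(1-\Omega_D)
\]
is positive whenever $\Omega_D\le1$. The ratio $(1-\Omega_m)/\Omega_D=1-k/(a^2\rho_D)$ is at least $1$ for $k\le0$, and increases for $k=1$. Hence at all later times
\begin{equation}\label{later}
\Omega_-\le\Omega_D\le\Omega_+(1-\Omega_m).
\end{equation}

Now introduce
\begin{equation}
P=\frac{1-\xi^2}{\Omega_m}=1-\frac{1-g}{M},
\end{equation}
where the second form follows from (\ref{ev}). The solution is admissible exactly when $P<1$ at all times, and phantom exactly when $P<0$. From $g'=\Delta(1-\xi)g$ and $M'=-(1+2\xi)M$ we find
\begin{equation}\label{P}
(1+\xi)P'=\Delta\,\Omega_D\,P-(1+\xi)(1+2\xi)(1-P).
\end{equation}
The curvature has dropped out. While $0\le P<1$ we have $\xi\le1$, so $L$ is non-decreasing and bounded, and $H$ lies between two positive constants. A solution that stays in this strip therefore continues to $a=\infty$.

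Put $P_\pm=6/(6+\Delta_\pm\Omega_\pm)$. Inequality (\ref{nec}) says $P<P_-$, and (\ref{suf}) says $P\le P_+$.

Suppose $P_-\le P<1$. Then $(1+\xi)(1+2\xi)<6$, so (\ref{later}) and (\ref{P}) give
\[
(1+\xi)P'>\Delta_-\Omega_-P-6(1-P)=(6+\Delta_-\Omega_-)(P-P_-).
\]
Thus $P'>3(P-P_-)$. The difference $P-P_-$ becomes positive and grows at least as $a^3$, until $P$ reaches $1$. The solution is not admissible, which proves (\ref{nec}).

Suppose $0\le P\le P_+$. Then $1-\Omega_m<\xi^2\le1$, so $(1+\xi)(1+2\xi)\ge6\xi^2>6(1-\Omega_m)$. Now (\ref{later}) and (\ref{P}) give
\[
(1+\xi)P'<-(1-\Omega_m)(6+\Delta_+\Omega_+)(P_+-P).
\]
By (\ref{later}), $1-\Omega_m\ge\Omega_-/\Omega_+$. So $P_+-P$ becomes positive and grows at least as a power of $a$, until $P$ reaches $0$. At $P=0$ we have $P'=-3$, so $P$ becomes negative and stays negative. This also covers an initially negative $P$. Finally, $P'>0$ at $P=1$, so $P<1$ held at all earlier times as well. The solution is admissible.
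\end{proof}

Dropping the positive term $\Delta_-\Omega_-$ from (\ref{nec}) gives the inequality $\xi^2>1-\Omega_m$ of \cite{Kumar}. Dropping also $\Delta$ from the prefactor gives (\ref{old}). Hence (\ref{nec}) is strictly stronger than both. The test of \cite{Kumar} accepts a state without further integration only if it is already phantom, and (\ref{suf}) improves on this too.

In the flat Barrow case, the two radicands in (\ref{nec}) and (\ref{suf}) differ by at most $\Delta\Omega_m^2/6$, and each exceeds $1-\Omega_m$. The two thresholds therefore differ by at most
\begin{equation}
\frac{\Delta(2-\Delta)\,\Omega_m^2}{36\sqrt{1-\Omega_m}} .
\end{equation}
Both are thus exact to first order in $\Omega_m$. At $\Omega_m=0.3$ the gap is below $0.003$ for every $\Delta$; see Table~2.

\begin{table}[ht]
\centering
\caption{Thresholds on $\omega_D$ for the event horizon cutoff, with $k=0$ and $\Omega_m=0.3$. Equation (\ref{old}) gives $-0.891$. The second column uses the stronger form $\xi^2>1-\Omega_m$.}
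\begin{tabular}{ccccc}
\hline\hline
$\Delta$ & necessary \cite{Kumar} & necessary (\ref{nec}) & sufficient (\ref{suf}) & sufficient \cite{Kumar}\\
\hline
$0.05$ & $-0.8938$ & $-0.8945$ & $-0.8948$ & $-1$\\
$0.25$ & $-0.9047$ & $-0.9077$ & $-0.9089$ & $-1$\\
$0.5$ & $-0.9183$ & $-0.9232$ & $-0.9252$ & $-1$\\
$1$ & $-0.9456$ & $-0.9517$ & $-0.9540$ & $-1$\\
\hline
\end{tabular}
\end{table}

\section{Statefinder}

In a non-flat universe the statefinder pair, with $r=\dddot a/(aH^3)$, takes the form \cite{Setare,DBP}
\begin{equation}\label{rs}
s=1+\omega_D-\frac{\omega_D'}{3\omega_D},\qquad r=1+\Omega_k+\frac92\,\Omega_D\,\omega_D\,s .
\end{equation}
Flat $\Lambda$CDM is the point $(r,s)=(1,0)$. The quadrant $r<1$, $s>0$ is called the quintessence region, and the quadrant $r>1$, $s<0$ the Chaplygin region.

Take the Hubble cutoff in the Barrow case, with $\eta<1$. By (\ref{sharp}) we have $\omega_D<0$. So $s$ is always finite, and $\Delta-b\Omega_k>0$ by (\ref{eos}). Equations (\ref{plane}) and (\ref{eos}) give
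\[
3\omega_Ds=2\omega_D+\frac{\Delta\,(1-\epsilon^2/b)}{1-u}=\frac{b\,[\Omega_k-\Delta(1+q)^2]}{1-u}.
\]
Therefore
\begin{equation}\label{exact}
s=\frac{2b}{3}\,\frac{\Delta(1+q)^2-\Omega_k}{\Delta-b\,\Omega_k},\qquad
r=1+\frac{\Omega_k-\Delta u\,(1+q)^2}{1-u}.
\end{equation}

\begin{result}\label{R4}
Each of these trajectories runs from $(r,s)=(1,1-\Delta/2)$ to $(1,0)$.
\begin{itemize}
\item[(i)] For $k\le0$ it lies in the quintessence region at all times.
\item[(ii)] For $k=1$, $s$ changes sign exactly once, before the phantom crossing. From then on the trajectory lies in the Chaplygin region.
\item[(iii)] The slope of arrival at the $\Lambda$CDM point is
\begin{equation}\label{slope}
\lim_{a\to\infty}\frac{r-1}{s}=
\begin{cases}-9/2,&k=0,\\[2pt] -9/(2-\Delta),&k=\pm1.\end{cases}
\end{equation}
\end{itemize}
\end{result}

\begin{proof}
The triple $(q,u,\Omega_k)$ runs from $(\frac12,0,0)$ to $(-1,n,0)$. This gives the end points. Part (i) is read off from (\ref{exact}).

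For $k=1$, put $R=\Delta(1+q)^2/\Omega_k$, so that $s$ has the sign of $R-1$. We have $R\to\infty$ as $a\to0$, and $R=0$ at $a_\times$. At a zero of $s$, $\epsilon\ne0$ and $\epsilon'=3\omega_D\epsilon$. Hence, at such a zero,
\[
R'/R=6\omega_D-2q=2(1-\Delta)(1+q)-4<0 .
\]
The last step uses $0<\Delta\le1$ and $1+q=\epsilon/b<3/(2-\Delta)$. So $R$ passes through $1$ exactly once, before $a_\times$. Afterwards $s<0$, and (\ref{rs}) gives $r>1+\Omega_k>1$.

For $k=0$, Eq.~(\ref{rs}) gives $(r-1)/s=\frac92\Omega_D\omega_D\to-\frac92$. For $k\ne0$ we have $\Omega_k\simeq k/(X_*a^2)$, whereas $(1+q)^2=O(a^{-4})$ by (\ref{eos}). Then (\ref{exact}) gives $r-1\simeq2\Omega_k/\Delta$ and $s\simeq-2b\Omega_k/(3\Delta)$. Their ratio is $-3/b$.
\end{proof}

The slope (\ref{slope}) is discontinuous at zero curvature. For a flat universe it carries no information on $\Delta$, but for any non-zero curvature it determines $\Delta$.

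The slope also identifies the cutoff. For the apparent horizon, $s(a)$ is the flat function, which is positive and $O(a^{-6})$. If the expansion continues for ever and $k\neq0$, then $r-1\simeq\Omega_k$ by (\ref{rs}). The slope is then infinite, with the sign of $k$.

\section{$\omega_D-\omega_D'$ plane}

A model is freezing where $\omega_D'<0$ and thawing where $\omega_D'>0$ \cite{CL}. In this section we take the Barrow case. For the Hubble cutoff, $\omega_D'=\epsilon'$ is given by (\ref{plane}).

For the event horizon, $\omega_D'=-b\,\xi'$. Differentiating $\xi=\sigma_y/(\sigma aH)$ gives the first line below, a kinematic identity also used in \cite{Sadjadi}. The other two follow on inserting $q=\frac12\Omega_m-(1-n+n\xi)\Omega_D$ and $\Omega_m+\Omega_D=1+\Omega_k$:
\begin{align}
\xi'&=\xi(\xi+q)+\Omega_k\label{x1}\\
&=\big(1-P+\tfrac12\xi\big)\Omega_m+(1-\xi)(1+n\xi)\Omega_D\label{x2}\\
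&=\xi\big(\xi+\tfrac12\big)\Omega_m+(\xi-1)\big[\tfrac12\Delta\,\xi\,\Omega_D-(\xi+1)\Omega_k\big].\label{x3}
\end{align}

\begin{result}\label{R5}
In the Barrow case the following hold.
\begin{itemize}
\item[(i)] For the Hubble cutoff with $k\le0$, and for the apparent horizon with any $k$, $\omega_D'<0$ throughout the expansion.
\item[(ii)] For the Hubble cutoff with $0<\eta<1$, $\omega_D'<0$ from the onset of acceleration until $\omega_D$ reaches a unique minimum below $-1$. After that $\omega_D'>0$ for ever.
\item[(iii)] For an admissible event horizon solution, $\omega_D'<0$ whenever $\omega_D\ge-1$, or $k\le0$, or $q\ge-1$.
\end{itemize}
In particular, for all three cutoffs and every curvature, $-1\le q\le0$ implies $\omega_D'<0$.
\end{result}

\begin{proof}
Take the Hubble cutoff with $\eta<1$. At the onset of acceleration, $\epsilon=b<\sqrt b$, and $\epsilon'<0$ by (\ref{q0}). At a first later zero of $\epsilon'$ we would have $\epsilon''\ge0$. By (\ref{crit}) this is impossible while $\epsilon>0$.

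For $k\le0$ this covers the whole accelerating era. In the decelerating era, $|\Omega_k|$ does not decrease and $u$ increases, so the last formula in (\ref{eos}) gives $\omega_D'<0$. The apparent horizon has the same $\omega_D(a)$ as the flat case. This proves (i).

For $k=1$, the zero of $\epsilon$ at $a_\times$ is simple, so $\epsilon'<0$ there too. Afterwards $-\sqrt b<\epsilon<0$, and (\ref{crit}) shows that every critical point is a strict minimum. So there is at most one. There is at least one because $\epsilon\to0$. This proves (ii).

For (iii), if $\xi\le1$ then (\ref{x2}) is positive, because $P<1$. If $\xi>1$ and $k\le0$, then (\ref{x3}) is positive. If $\xi>1$, $k=1$ and $q\ge-1$, then (\ref{x1}) is positive.

For the last statement, note that with the Hubble cutoff $-1\le q\le0$ means $0\le\epsilon\le b$, and forces $\eta<1$ by Result~\ref{R2}.
\end{proof}

Write $\omega_D\simeq w_0+w_a(1-a/a_0)$ near the present. If $-1\le q_0\le0$, Result~\ref{R5} gives $w_a=-\omega_{D0}'>0$ for every $\Delta$, every curvature and each of the three cutoffs. The fits of \cite{DESI} prefer $w_a<0$. A slope fitted over a range of redshifts is not a local derivative, so this comparison indicates a tension and is not a statistical exclusion.

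\section{Conclusion}

We have determined the background evolution of non-interacting BHDE and dust in a non-flat FRW universe, with no expansion in the curvature and no numerical integration. The main findings are as follows.

\begin{itemize}
\item With the Hubble cutoff, the conserved number $\eta$ of Eq.~(\ref{eta}) decides the future. For $\eta<1$ there is one transition to acceleration, followed by a de Sitter phase. For $\eta=1$ the universe decelerates for ever. For $\eta>1$ it never accelerates and ends in a sudden singularity.

\item In \cite{DBP} the EoS parameter was reported to stay above $-1$ for all three geometries. This is true for $k\le0$. Every accelerating closed universe, however, crosses the phantom line at the redshift (\ref{zc}). The optimal bounds on $\omega_D$ are given by (\ref{sharp}).

\item In \cite{DBP} the trajectories were reported to stay in the quintessence and freezing regions. This is again true for $k\le0$. Accelerating closed universes end in the Chaplygin region with $\omega_D'>0$. Their slope of arrival at $\Lambda$CDM is $-9/(2-\Delta)$, as it is for open universes.

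\item With the event horizon cutoff, the bound (\ref{nec}) is strictly stronger than that of \cite{Kumar} for every entropy in the class (\ref{run}), and (\ref{suf}) is a nearly matching converse. Outside the narrow band between them, consistency is decided by present-day quantities alone.

\item None of the three horizons allows BHDE to thaw while $-1\le q\le0$, whatever the curvature.
\end{itemize}

Results \ref{R1} and \ref{R3} allow the exponent to run within (\ref{run}), while the others use a constant exponent. Interactions in the dark sector, perturbations, and entropies whose local exponent leaves the range (\ref{run}) are not covered.

\end{document}
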